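\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,array,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}[1]{\mathbb{F}_{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{APN functions with the subspace property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $F$ on $\f{2^{2m}}$ has the subspace property if $F(aX)=a^{2^k+1}F(X)$ for all $a\in\f{2^m}$. The Kim function and G\"olo\u{g}lu's APN trinomials have this property, and the quadratic APN functions which have it are classified. In this paper we extend the classification from algebraic degree $2$ to every algebraic degree up to $m/9-k$: all such APN functions are linearly equivalent to Gold functions. For $k=1$ and even $m$, the degree bound is optimal up to a constant factor. As a second contribution, we allow the two coordinates of a quadratic function over $\f{2^m}$ to have different exponents $2^k+1<2^l+1$. For $m\ge 2k+4l+4$ we determine all APN functions of this biprojective type, and show that they form exactly five known families.
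\end{abstract}

\maketitle

\section{Introduction}

A function $F$ on $\F=\f{2^n}$ is \emph{almost perfect nonlinear (APN)} if $F(X+A)+F(X)=B$ has at most two solutions whenever $A\ne0$. Let $n=2m$ and $\K=\f{2^m}$. The one known APN permutation in even dimension is CCZ-equivalent to the Kim function on $\f{2^6}$ \cite{BDMW}. With $k=1$, the Kim function has the \textbf{subspace property}
\begin{equation}\label{SP}
F(aX)=a^{2^k+1}F(X),\qquad a\in\K,\ X\in\F .
\end{equation}
G\"olo\u{g}lu \cite{G15} proved that the trinomial
\[
X^{2^k+1}+(\mathsf{tr}^n_m(X))^{2^k+1},
\]
which satisfies \eqref{SP}, is APN exactly when $m$ is even and $\gcd(k,n)=1$. He asked for an infinite APN family with the subspace property that contains the Kim function. The trinomials turned out to be equivalent to Gold functions \cite{BHLS}. Later all \emph{quadratic} APN functions satisfying \eqref{SP} were classified, for $k=1$ in \cite{LLHQ,CL} and for all $k$ in \cite{G23}. For $m>3$ they are equivalent to Gold functions. Functions which map cosets of $\K^*$ to cosets were studied further in \cite{BCP}, but we know of no classification beyond degree two.

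In this paper we prove (Theorem \ref{thm_main}) that an APN function which satisfies \eqref{SP} and has algebraic degree at most
\[
m/9-k
\]
is quadratic, and hence equivalent to a Gold function. In particular, for fixed $k$ there is no new infinite family of bounded degree. Some bound on the degree is necessary, since for even $m$ a Kasami function of degree $m$ satisfies \eqref{SP} with $k=1$.

Our second result concerns quadratic functions $F=(f,g)$ on $\K^2$ whose coordinates satisfy \eqref{SP} with two exponents $2^k+1$ and $2^l+1$. These are the \emph{biprojective} functions of \cite{G22}. Up to equivalence they include both the trinomials and the Budaghyan--Carlet hexanomials \cite{BC} treated in \cite{G15}, as well as many other families (see \cite{GK}). The classification in \cite{G23} is the case $k=l$. We prove (Theorem \ref{thm_two}) that for $k<l$ and $m\ge2k+4l+4$ the APN functions are exactly those of Table \ref{tab}. Here too a restriction is necessary, because the family $\mathcal F_4$ of \cite{GK}, with $l=k+m/2$, is not in the table. Neither of our theorems covers all exponents.

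Both proofs find an absolutely irreducible component of the variety that governs the APN property. This strategy is standard for univariate polynomials \cite{JMW,HM,AMR}. For the first theorem we pass from $F$ to simpler \textbf{limits} of its derivatives. The lemma which permits this adapts the fixed-point counting used for exceptional covers \cite{GTZ}. For the second theorem we study the ramification of the kernel of a generic derivative. Section \ref{sec_pre} contains the tools, and the two theorems are proved in Sections \ref{sec_main} and \ref{sec_two}.

\begin{table}[!ht]
\begin{center}
{\footnotesize
\begin{tabular}{|c|m{4.9cm}|m{4.7cm}|c|}
\hline
\textbf{Family}&\textbf{Function}&\textbf{Conditions}&\textbf{Proved in}\\
\hline
$\mathcal C$&$(xy,\ g)$&$k=0$, $\gcd(l,m)=1$, $g$ has no root&\cite{BC,Carlet}\\
\hline
$\mathcal{ZP}$&$(x^{2^i+1}+\alpha y^{2^i+1},\ xy^{2^j})$&$\{i,j\}=\{k,l\}$, $\gcd(i,m)=1$, $m$ and $j$ even, $\alpha$ a non-cube&\cite{ZP}\\
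\hline
$\mathcal T$&$(x^{2^k+1}+xy^{2^k}+\alpha y^{2^k+1},\ xy^{2^l})$&$l=2k$, $\gcd(k,m)=1$, $f$ has no root&\cite{Tan}\\
\hline
$\mathcal F_1$&$([v,Sv],\ [v,S^2v])$&$l=2k$, $\gcd(k,m)=1$, $f$ has no root&\cite{G22,CLV}\\
\hline
$\mathcal F_2$&$([v,Sv],\ [v,S^3v])$&$l=3k$, $\gcd(k,m)=1$, $m$ odd, $f$ has no root&\cite{G22,ZKLPT,Cal}\\
\hline
\end{tabular}}
\end{center}
\caption{Biprojective APN functions $(f,g)$. The map $S$ is $2^k$-semilinear and $[\,,]$ is the determinant.}\label{tab}
\end{table}

\section{Preliminaries}\label{sec_pre}

\begin{notation}
We identify $\F$ with $\K^2$ and write
\[
\begin{array}{ll}
q=2^m,\quad Q=2^k,\quad R=2^l, & \K=\f q,\quad \F=\f{q^2},\\[2pt]
v=(x,y), & [a,b]=a_1b_2+a_2b_1,\\[2pt]
D_aF(v)=F(v+a)+F(v),\qquad & \adeg F=\text{the algebraic degree of }F.
\end{array}
\]
A \emph{form} is a homogeneous polynomial in $x,y$. A \emph{component} of a variety is an irreducible component over $\Kb$. Powers of two include $1$.
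\end{notation}

\subsection{Definitions and basics}

The function $F$ is APN if and only if $D_aD_bF(p)\ne0$ for all $p$ and all distinct nonzero $a,b$. We always have $q\ge4$, so no derivative $D_aF$, $a\neq0$, of an APN function takes all its values in a line of $\K^2$.

A form is \emph{$Q$-biprojective} if it is a combination of $x^{Q+1},x^Qy,xy^Q,y^{Q+1}$. It \emph{has no root} if it does not vanish on $\K^2\setminus\{0\}$. As in \cite{SQL,Cal}, we write such a form as $f(v)=[v,Sv]$. Here $S$ is $Q$-semilinear, that is, $(x,y)\mapsto(x^Q,y^Q)$ followed by a matrix over $\K$. (In Table \ref{tab} the semilinearity exponent is $Q=2^k$.) Then
\begin{equation}\label{polar}
D_aD_bf=[a,Sb]+[b,Sa].
\end{equation}
We call $f$ \emph{degenerate} if $S$ is singular. In that case $f=\ell_1\ell_2^Q$ for linear forms $\ell_1,\ell_2$. If these are dependent, some derivative of $f$ vanishes identically. So a degenerate coordinate of an APN function equals $xy^Q$ after a change of variables.

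We use the following published results.
\begin{enumerate}[(A)]
\item \cite[Theorem 1.1]{G23} Let $m>3$ and $0<k<m$. A pair of $Q$-biprojective forms is APN if and only if it is $\K$-linearly equivalent to $X^{2^i+1}$ with $i\in\{k,k+m\}$ and $\gcd(i,2m)=1$.
\item \cite[Theorem 7.1]{CM} If $W$ is an absolutely irreducible affine $\K$-variety of dimension $r>0$ and degree $\delta$, and $q>2(r+1)\delta^2$, then
\[
|\#W(\K)-q^r|\le(\delta-1)(\delta-2)q^{r-1/2}+5\delta^{13/3}q^{r-1}.
\]
\item \cite{AP} An absolutely irreducible projective $\K$-curve of arithmetic genus $\pi$ has at least $q+1-2\pi\sqrt q$ rational points.
\item \cite{Zieve} Suppose that a polynomial of odd degree permutes a binary field $\LL$ which is large enough in terms of that degree. Then it is a composition of linear polynomials and Dickson polynomials $\mathcal D_r(z,\beta)$ of prime degree $r$. Here $\mathcal D_r(z,0)=z^r$, and $r\ge5$ if $\beta\ne0$.
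\end{enumerate}

\subsection{An introductory lemma}

For a polynomial map $F=(f,g)$ of the plane, let
\[
Y_F=\{(a,v,v')\in\mathbb A^6\ :\ D_aF(v)=D_aF(v')\}.
\]
This set contains the three \emph{trivial} subspaces $a=0$, $v'=v$ and $v'=v+a$. We call $F$ \emph{obstructed} over a finite field $\LL$ if $Y_F$ has a nontrivial component defined over $\LL$. This property is preserved by $\LL$-linear changes of coordinates on either side. It is also preserved when $g$ is replaced by $g+cf^{2^i}$, which does not change $Y_F$.

\begin{lemma}\label{lem_points}
Let $F$ be defined over $\K$, of degree at most $d$, and let $q\ge(2d)^9$. Let $[\LL:\K]$ be a prime greater than $d^2$. If $F$ is obstructed over $\LL$, then $F$ is not APN on $\K^2$.
\end{lemma}

\begin{proof}
Let $W$ be a nontrivial component defined over $\LL$, of dimension $r$ and degree $\delta$. By B\'ezout's theorem the degrees of the components of $Y_F$ have sum at most $d^2$. The number of $\K$-conjugates of $W$ divides $[\LL:\K]$, so $W$ is defined over $\K$. At most $3\delta q^{r-1}$ points of $W(\K)$ lie in the trivial subspaces. Since $\delta\le d^2$, we have
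\[
\delta^2q^{-1/2}+(5\delta^{13/3}+3\delta)q^{-1}<1 .
\]
By (B) there is a point of $W(\K)$ outside these subspaces.
\end{proof}

\subsection{A technical lemma}

The limits that we shall meet are often inseparable, so Hensel's lemma does not lift their zeros. The next lemma takes its place.

\begin{lemma}\label{lem_limit}
Let $F$ be defined over a finite field $\LL$, let $p\in\LL^2$ and $a\in\LL[\eps]^2$, and let $B,\Lambda$ be diagonal matrices whose diagonal entries are integer powers of $\eps$. Suppose that
\[
\Lambda\, D_aD_{Bb}F(p)=\Phi(b)+O(\eps),
\]
where $\Phi$ has finitely many zeros over $\overline\LL$, among them some $b_*\in\LL^2\setminus\{0\}$. If $B^{-1}a$ tends neither to $0$ nor to $b_*$ as $\eps\to0$, then $F$ is obstructed over $\LL$.
\end{lemma}

\begin{proof}
Let $\xi$ be a pair of indeterminates, and put $\alpha=a+\eps^M\xi$ and $\zeta=\Lambda D_\alpha D_{Bb}F(p)$. For large $M$ we have $\zeta=\Phi(b)+O(\eps)$ and $B^{-1}\alpha=B^{-1}a+O(\eps)$. The map $(\eps,\xi,b)\mapsto(\eps,\xi,\zeta)$ of $\mathbb A^5$ has $(0,0,0)$ and $(0,0,b_*)$ as isolated points of its fibre over the origin. Hence $\mathcal A=\LL[\eps,\xi,\zeta]$ is a polynomial ring, and $\mathcal E=\LL(\eps,\xi,b)$ is finite over its fraction field. By Zariski's main theorem, the local rings at the two points are localizations of the integral closure of $\mathcal A$ in $\mathcal E$, at distinct maximal ideals $\mathfrak p_1,\mathfrak p_2$ with residue field $\LL$.

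Let $\mathcal N$ be the normal closure of this finite extension. Localize the integral closure of $\mathcal A$ in $\mathcal N$ at a prime above the origin, and call the maximal ideal $\mathfrak m$. Let $I$ be its inertia group, and let $\phi$ be an element of its decomposition group inducing the Frobenius map over $\LL$. Let $\Omega_i$ be the set of $\mathcal A$-embeddings $\iota:\mathcal E\to\mathcal N$ with $\iota(\mathfrak p_i)\subseteq\mathfrak m$.

In a normal extension, separable or not, the primes above a given prime are conjugate, and decomposition groups map onto the residual Galois groups \cite[V, \S2]{Bou}. Apply this over $\mathcal A$ and over $\iota(\mathcal E)$. Since $\mathfrak p_i$ has residue field $\LL$, it follows that $\Omega_i$ is a single $I$-orbit, stable under $\phi$. So the elements of the coset $\phi I$ have on average one fixed point in each $\Omega_i$. Some element of $\phi I$ therefore fixes two distinct embeddings $\iota,\iota'\in\Omega_1\cup\Omega_2$. The field $\LL$ is algebraically closed in the fixed field of this element. Thus the locus $W$ over $\LL$ of the point
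\[
(\alpha,\ p+B\iota(b),\ p+B\iota'(b))\in Y_F
\]
is absolutely irreducible.

The four coordinates of $\alpha$ and $D_\alpha F(p+Bb)=\Lambda^{-1}\zeta+D_\alpha F(p)$ are algebraically independent. So the map $(a,v)\mapsto(a,D_aF(v))$ is generically finite, and $W$ dominates its target. Hence $W$ is a component of $Y_F$. Finally, $\iota(b)+\iota'(b)$ is nonzero and is congruent to $0$ or $b_*$ modulo $\mathfrak m$, so it differs from $B^{-1}\alpha$. Therefore $W$ is nontrivial.
\end{proof}

Give $x,y$ positive rational weights. To obtain the \emph{leading part} of a polynomial $f$ at $p$, expand $f(p+(x,y))$, delete the constant and the monomials $x^{2^i},y^{2^i}$, and keep the terms of least weight.

\begin{corollary}\label{cor_lead}
Let $F_0$ be the pair of leading parts of $F$ at $p\in\LL^2$. Then $F$ is obstructed over $\LL$ in each of the following cases.
\begin{enumerate}[(i)]
\item For some $a_*\in\LL^2$, the map $b\mapsto D_{a_*}D_bF_0(0)$ has finitely many zeros, including some $b_*\in\LL^2\setminus\{0,a_*\}$.
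\item $\LL$ is large enough and $F_0=(c_0xy^P,\ c_1x^{i_1}y^{j_1}+c_2x^{i_2}y^{j_2})$ with $c_0c_1c_2\ne0$. Here $P$ and at least one of $|i_1-i_2|$, $|j_1-j_2|$ are powers of two, and the numbers $n_\nu=Pi_\nu+j_\nu$ are distinct and are not powers of two.
\end{enumerate}
In (ii) it suffices that $F_0$ has this shape after an invertible additive substitution.
\end{corollary}

\begin{proof}
(i) Scale the weights to integers $w_1,w_2$, and apply Lemma \ref{lem_limit} with $B=\diag(\eps^{w_1},\eps^{w_2})$ and $a=Ba_*$.

(ii) Let $a_*=(r,s)$ with $rs\ne0$. The first equation says that $b=(ru^P,su)$ for some $u$. The second becomes
\[
c_1r^{i_1}s^{j_1}\Delta_{n_1}(u)+c_2r^{i_2}s^{j_2}\Delta_{n_2}(u)=0,\qquad \Delta_j(u)=(u+1)^j+u^j+1 .
\]
If $j$ is not a power of two, then $\Delta_j\ne0$, and its lowest and highest exponents have sum $j$. So this equation has finitely many roots. Choose $u\in\LL$ with $\Delta_{n_1}(u)\Delta_{n_2}(u)\ne0$, so that $u\notin\f2$, and solve for $r$ or $s$. This gives the condition in (i), which is invariant under invertible additive substitutions.
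\end{proof}

\section{The subspace property in higher degree}\label{sec_main}

In this section we prove the following theorem and show that its degree bound has the right order.

\begin{theorem}\label{thm_main}
Let $F:\F\to\F$ satisfy \eqref{SP} with $k\ge1$, and let $\adeg F\le m/9-k$. Then $F$ is APN if and only if it is $\K$-linearly equivalent to a Gold function $X^{2^i+1}$ with $i\in\{k,k+m\}$ and $\gcd(i,2m)=1$.
\end{theorem}

\subsection{Reduction to forms}

Let $F$ be APN. By (A) it is enough to show that its coordinates are $Q$-biprojective. Since $D_aD_{\lambda a}F(0)=(\lambda^Q+\lambda)F(a)$ for $\lambda\in\K$, we have $\gcd(k,m)=1$, and $F(a)\ne0$ for $a\ne0$. The two coordinates of $F$ are linearly independent.

Put $s=\adeg F-2$. Every monomial of the reduced bivariate representation of $F$ is a product of at most $s+2$ factors $x^{2^e}$ or $y^{2^e}$, with $e\in\mathbb Z/m$. By \eqref{SP}, $\sum2^e\equiv Q+1\pmod{q-1}$. In the list of exponents $e$, repeatedly replace two equal entries $e,e$ by $e+1$. We end with distinct entries, which must be $0$ and $k$, after at most $s$ steps. Reversing these steps lifts the original entries to integers $e\ge-s$ with $\sum2^e=Q+1$. So the coordinates of $F$ are combinations of monomials
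\[
x^iy^j,\qquad i,j\in2^{-s}\mathbb Z_{\ge0},\quad i+j=Q+1 .
\]

The \emph{level} of such a combination is the least power of two that clears the denominators of its exponents. Let $E$ be the least level of a nonzero combination of the two coordinates. Extending the constants does not lower $E$, because a bound on the level is a linear condition over $\K$. Choose a basis of the span of the coordinates with levels $E\le E'$, and raise each member to its level. This preserves the APN property. So we may assume that $F=(f,g)$, where $f$ and $g$ are forms, not squares, of degrees
\[
d=E(Q+1)\quad\text{and}\quad d'=E'(Q+1).
\]
Since $2d'\le2^{s+1}(Q+1)\le2^{k+\adeg F}$, we have $q\ge(2d')^9$.

Let $\LL/\K$ have sufficiently large prime degree; in particular $\gcd(Q-1,\#\LL-1)=1$. By Lemma \ref{lem_points}, it remains to prove that \emph{$F$ is obstructed over $\LL$ unless $E=E'=1$ and $f,g$ are biprojective.}

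\subsection{Proof of the classification}

A \emph{general} point is a point of $\LL^2$ outside finitely many lines through the origin, which depend only on $F$. We move such a point to $p=(1,0)$ and write
\begin{equation}\label{expand}
f(1+x,y)=\sum_jf_j(1+x)^{d-j}y^j,\qquad (1+x)^d=1+x^E+x^{EQ}+x^d,
\end{equation}
and likewise for $g$. A form $h$ of even degree which is not a square can be written as $\psi^2+xy\eta^2$ with $\eta\ne0$. Its differential at $v$ is then
\begin{equation}\label{diff}
b\mapsto\eta(v)^2[v,b].
\end{equation}
In particular $\partial_xh\ne0$, and $h_1\ne0$ at a general point. We may always arrange $f_0=1$ and, by adding a multiple of $f^{E'/E}$ to $g$, also $g_0=0$.

\medskip\noindent\textbf{Case 1: $E>1$ and $g/f^{E'/E}$ is not a square.}
This includes all cases with $1<E<E'$. At a general point $g_1\ne0$, say $g_1=1$. If $E=E'$, we add a multiple of $g$ to $f$ to get $f_1=0$. By the minimality of $E$, the form $f$ is still not a square. For $c\in\LL^2$ take
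\[
a=p+\eps^{E-1}c,\qquad B=\diag(\eps^{d-1},\eps^{E(d-1)}),\qquad \Lambda=\eps^{-E(d-1)}.
\]
Two of the four points in $D_aD_{Bb}F(p)$ tend to $p$, and two tend to the origin. As $d-1>E-1$, the latter two contribute only their term linear in $b_1$. We obtain
\[
\Phi(b)=\bigl(b_1^E+\partial_xf(c)\,b_1+f_1b_2,\ \ b_2+\kappa b_1\bigr),
\]
where $\kappa=\partial_xg(c)$ if $E=E'$, and $\kappa=0$ otherwise. Since $f_1\kappa=0$, the zeros of $\Phi$ correspond to the roots of $b_1^E+\partial_xf(c)b_1$. The nonzero form $\partial_xf$ has degree $d-1\equiv Q\pmod{E-1}$, which is prime to $E-1$. So after scaling a suitable $c$, the value $\partial_xf(c)$ is a nonzero $(E-1)$st power. The vector $B^{-1}a$ has a pole, and Lemma \ref{lem_limit} applies.

\medskip
In the next two cases $E=E'$ and $g/f$ is a square. Let $N\ge2$ be the largest power of two such that $g/f$ is an $N$th power. Then $N\le d$, and at a general point we can normalize $g$ so that
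\begin{equation}\label{insep}
g(1,t)=f(1,t)\bigl(t^N+O(t^{2N})\bigr).
\end{equation}

\medskip\noindent\textbf{Case 2: $E=E'>1$ and $g/f$ is a square.}
Scale $y$ and $g$ so that $f_1=1$ and \eqref{insep} still holds. Then $g_j=0$ for $j<N$ and $g_N=g_{N+1}=1$.

If $N\ge E$, the coefficient of $y^N$ in $g(1+x,y)$ is $(1+x)^{d-N}=1+x^M+\cdots$. Here $M=EQ$ if $N=E$, and $M=E$ if $N>E$. If $N<E$, we replace $g$ by $g+f^N$ and put $M=E$. The coefficient of $y^N$ is now
\[
(1+x)^{d-N}\bigl(1+(1+x)^{d(N-1)}\bigr)=x^M+\cdots.
\]
The coefficient of $y^{N+1}$ is unchanged, and the only new non-additive power of $x$ is $x^{dN}$, where $dN>M(N+1)$.

In all cases $M\ne N$ and $2\le M<d-1$. For the weights $(1,M)$ we get
\[
F_0=(xy,\ x^My^N+y^{N+1}),
\]
and Corollary \ref{cor_lead}(ii) applies.

\medskip\noindent\textbf{Case 3: $E=E'=1$ and $g/f$ is a square.}
Here $N\le Q$. Since $d$ is odd, a substitution $x\mapsto x+\lambda y$ makes $f_1=0$. Take
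\[
a=p+\eps^{N-1}c,\qquad B=\diag(\eps^{2Q},\eps^Q),\qquad\Lambda=\diag(\eps^{-2Q},\eps^{-NQ}).
\]
As in Case 1 we get, for some constant $\kappa$,
\[
\Phi(b)=\bigl(b_1+f_2b_2^2+\kappa b_2,\ \ b_2^N+\partial_yg(c)\,b_2\bigr).
\]
If $\partial_yg=0$, then $g$ is $x$ times a square, and so is every combination of $f$ and $g$. Some of these combinations are the original forms over $\K$, so the line $x=0$ is defined over $\K$. But $F$ vanishes on this line, which is impossible. Hence $\partial_yg$ is a nonzero form of degree $Q$, and $Q$ is prime to $N-1$. We finish as in Case 1.

\medskip\noindent\textbf{Case 4: $E=E'=1$, $g/f$ is not a square, and $F$ is not biprojective.}
Let $P$ be the largest power of two such that all exponents in $F(1,t)$ are $0$ or $1$ modulo $P$. Then $2\le P<Q$ and
\[
F(1,t_0+t)=w_0+w_1t+w_Pt^P+w_{P+1}t^{P+1}+O(t^{2P}).
\]
The vectors $w_j$ are polynomials in $t_0$, with $w_0'=w_1$, $w_P'=w_{P+1}$ and $w_P\ne0$. Also $[w_0,w_1]\ne0$, because $g/f$ is not a square. Fix a general $t_0$, move $(1,t_0)$ to $p$, and normalize $w_0=(1,0)$ and $w_1=(0,1)$. Modulo constant and additive terms,
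\begin{equation}\label{jet}
F(1+x,y)\equiv w_0x^{Q+1}+w_1x^Qy+w_Pxy^P(1+O(x))+y^{P+1}(w_{P+1}+O(x,y)).
\end{equation}

Suppose first that $[w_0,w_P]$ is not identically zero. Then $g_P\ne0$, and the weights $(P-1,Q-1)$ give $F_0=(x^{Q+1},\ x^Qy+g_Pxy^P)$. Choose $c\in\LL$ with $c^{Q-1}=g_P$. Corollary \ref{cor_lead}(i) applies with $a_*=(c,0)$ and $b_*=(0,1)$.

Otherwise, differentiation gives $[w_1,w_P]=[w_0,w_{P+1}]$. So $g_P=0$ and $f_P=g_{P+1}=c^P$ for some $c\ne0$. Put $z=cy+x^{Q/P}$. The weights $(P,Q)$ give
\[
F_0=(xz^P,\ yz^P)=\bigl(xz^P,\ c^{-1}(x^{Q/P}z^P+z^{P+1})\bigr),
\]
and Corollary \ref{cor_lead}(ii) applies.

\medskip\noindent\textbf{Case 5: $E=1<E'$.}
If $f$ is not biprojective, define $P$ as in Case 4 for $f$ alone. At a general point $g_0=0$ and $g_1f_P\ne0$. By \eqref{expand} and the analogue of \eqref{jet} for $f$, the weights $(P,Q)$ give the leading parts $g_1xy$ and $x^{Q+1}+f_Pxy^P$. So Corollary \ref{cor_lead}(ii) applies.

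Now let $f=[v,Sv]$, in coordinates over $\K$, and let $g=\psi^2+xy\eta^2$. For $p,p'\in\LL^2$ put $a=p+p'$ and
\[
J(p,p')=[\eta(p)^2p+\eta(p')^2p',\ Sa].
\]
We claim that $F$ is obstructed if there are $p,p'$ with
\begin{equation}\label{jac}
J(p,p')=0,\qquad Sa\ne0,\qquad \eta(p)\ne0 .
\end{equation}
Indeed, by \eqref{polar} the hypersurface $D_aD_bf=0$ is smooth at $(p,p',b=0)$. On it, $b=0$ is a smooth divisor with a local equation $\nu$ such that $b=\nu\,Sa+O(\nu^2)$. By \eqref{diff}, the second equation of $Y_F$ is
\[
D_aD_bg(p)=\nu\,(J+O(\nu))=0.
\]
The differential of $J$ with respect to $p$ is $\eta(p)^2[\,\cdot\,,Sa]\ne0$. So exactly one component of $Y_F$ besides $b=0$ passes through this point. It is nontrivial and defined over $\LL$, which proves the claim.

If $f$ is degenerate, we may take $S(x,y)=(0,y^Q)$. The form $x\eta^2$ takes some nonzero value at more than $d'$ points of $\LL^2$, and fewer than $d'$ of them lie on any line $y=\mathrm{const}$. Two of these points with different $y$-coordinates satisfy \eqref{jac}.

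If $f$ is nondegenerate, take a general $c\in\LL^2$ and put
\[
H(z)=z\,\eta(Sc+zc)^2 .
\]
This polynomial has degree $d'-1\ge5$, only odd exponents, and a simple root at $0$. If $H$ does not permute $\LL$, choose $z\ne z'$ with $H(z)=H(z')$, taking $z=0$ if the common value is zero. Then $p=Sc+zc$ and $p'=Sc+z'c$ satisfy \eqref{jac}.

Suppose that $H$ permutes $\LL$. By (D), $H=H_1(\mathcal D_r(z+\gamma,\beta))$ for an odd prime $r$. The coefficient of $z^{d'-2}$ shows that $\gamma=0$. So $H_1(0)=0$, and $\mathcal D_r(z,\beta)$ divides $H$. As $0$ is a simple root, $\beta\ne0$ and $r\ge5$. Thus $H$ has the roots $\sqrt\beta(\omega^i+\omega^{-i})$, $i=1,2$, where $\omega$ has order $r$. Their ratio is $\omega+\omega^{-1}\ne1$. The nonzero roots of $H$ are the numbers $\ell(Sc)/\ell(c)$, where $\ell$ is a linear factor of $\eta$. So for two independent factors $\ell_1,\ell_2$ we have
\[
\frac{\ell_1(Sc)}{\ell_2(Sc)}=(\omega+\omega^{-1})\frac{\ell_1(c)}{\ell_2(c)} .
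\]
As functions of $c\in\PP^1$, the two sides have degrees $Q$ and $1$. There are finitely many choices of $\ell_1,\ell_2,\omega$, so this cannot hold for general $c$. This completes the proof of Theorem \ref{thm_main}.\qed

\subsection{Permutations and sharpness}

Gold APN functions in even dimension are not CCZ-equivalent to permutations \cite{GL}. We therefore have the following.

\begin{corollary}
No APN function which satisfies \eqref{SP} and has algebraic degree at most $m/9-k$ is CCZ-equivalent to a permutation.
\end{corollary}

\begin{remark}\label{rem_kasami}
Let $m\ge4$ be even and $i=m-1$. Then $\gcd(i,2m)=1$, so the Kasami function $X^{4(2^{2i}-2^i+1)}$ is APN on $\F$. Its algebraic degree is $m$, and its exponent is $q^2-2q+4\equiv3\pmod{q-1}$. So it satisfies \eqref{SP} with $k=1$, and the bound $m/9-k$ cannot be replaced by $m$.
\end{remark}

\section{Biprojective APN functions with two exponents}\label{sec_two}

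\begin{theorem}\label{thm_two}
Let $0\le k<l$ and $m\ge2k+4l+4$. Let $f$ be a $Q$-biprojective and $g$ an $R$-biprojective form over $\K$. Then $F=(f,g)$ is APN if and only if it appears in Table \ref{tab}. This is meant up to a $\K$-linear change of variables, scaling and interchanging the coordinates, and, if $k=0$, adding a square to $f$.
\end{theorem}

If $k=0$, then $f$ is $cxy$ plus a square, and $c\ne0$ is necessary. The equation $D_aD_bf=0$ gives $b=ua$, and then $D_aD_bg=(u^R+u)g(a)$. This yields the family $\mathcal C$. From now on $k\ge1$. Note that the coordinates of an APN function have no common root, since otherwise $F$ vanishes on a line.

\subsection{A degenerate coordinate}

Suppose that one coordinate is $xy^P$ and the other is
\[
h=c_0x^{E+1}+c_1x^Ey+c_2xy^E+c_3y^{E+1},\qquad E=2^i,\ P=2^j,\ \{i,j\}=\{k,l\}.
\]
Restriction to the axes shows that $c_0c_3\ne0$ and $\gcd(i,m)=1$ are necessary, so we assume both. This is the setting of Carlet's construction \cite{Carlet}. For $a=(1,t)$ the first coordinate forces $b=(u^P,tu)$. So $F$ is APN if and only if
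\[
\Gamma(t,u)=c_0A^P+c_1t(u^{PE}+u)+c_2t^E(u^P+u^E)+c_3t^{E+1}A,\qquad A=u^E+u,
\]
has no zero in $\K^2$ with $u\notin\f2$.

An absolutely irreducible factor of $\Gamma$ defines a curve in $\PP^1\times\PP^1$ of arithmetic genus at most $PE^2\le QR^2$. If it is defined over $\K$, it has more than $q/2$ rational points, by (C) and $\sqrt q\ge4QR^2$. Unless the factor is $u$ or $u+1$, at most $3(E+1)+PE$ of these have $u\in\{0,1,\infty\}$ or $t=\infty$. So if $F$ is APN, then $u$ and $u+1$ are the only absolutely irreducible factors over $\K$.

If $c_1\ne0$, the origin is a smooth rational point of $\Gamma/u=0$, which gives another such factor. Hence $c_1=0$.

Suppose that $c_2=0$, and put $e=\gcd(E+1,P-1)$. If $c_0/c_3=c^e$ with $c\in\K$, then $t^{(E+1)/e}+cA^{(P-1)/e}$ is an absolutely irreducible factor. Otherwise $\Gamma$ has no zero in $\K^2$ with $A\ne0$. Now $\gcd(e,q-1)$ is $3$ if $m$ and $j$ are even, and $1$ otherwise. So we obtain exactly the family $\mathcal{ZP}$ (compare \cite{AKM}).

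Suppose that $c_2\ne0$. The substitution $t=zc_2(u^P+u^E)/(c_3A)$ turns $\Gamma=0$ into
\[
z^{E+1}+z^E+J^M=0,\qquad J=c\,\frac{A^{(P+E)/M}}{(u^{P/M}+u^{E/M})^{E+1}},
\]
where $M=\min(P,E)$ and $c\in\K^*$. The Galois action on its roots is the same as for $z^{E+1}+z^E+J$. If $i\nmid j$, then $J$ has a zero of odd order at any point of $\f E\setminus\f P$. The Newton polygon there shows that $E$ of the $E+1$ roots are conjugate over $\Kb(u)$. The factor containing them is the only one of its degree, so it is defined over $\K$. Hence $i\mid j$.

If $P>E^2$, put $t=zu^{P-E}$ and $u=1/w$. Then
\[
w^{PE+P-E^2}\Gamma=c_2z^E+c_3z^{E+1}+O(w),
\]
and $(w,z)=(0,c_2/c_3)$ is a smooth rational point, which again gives a forbidden factor. So $P=E^2$. In this case $\Gamma=A^{E^2}h(1,t/A^{E-1})$, and $F$ is APN if and only if $h$ has no root. After scaling, this is the family $\mathcal T$.

\subsection{Powers of a semilinear map}

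For $X=(a,b)$ and $X'=(a',b')$, put
\[
\langle X,X'\rangle=[a,b']+[b,a'],\qquad SX=(Sa,Sb).
\]
This is a symplectic form, an invertible $S$ preserves orthogonality, and \eqref{polar} reads $D_aD_bf=\langle X,SX\rangle$. The ``if'' part of the next proposition is known \cite{G22,CLV,ZKLPT,Cal}. We include a short proof.

\begin{proposition}\label{prop_powers}
Let $f=[v,Sv]$ and $j\in\{2,3\}$. Then $(f,[v,S^jv])$ is APN if and only if $\gcd(k,m)=1$, $f$ has no root, and, when $j=3$, $m$ is odd.
\end{proposition}

\begin{proof}
The first two conditions hold exactly when there is no nontrivial solution with $a,b$ dependent over $\K$, so we assume them. Then $S$ has no invariant line in $\K^2$. So the $\K$-linear maps commuting with $S$ form a finite field. Its elements have trace and determinant in $\f2$, and those of trace zero are $0$ and $1$. It contains $S^m$, which therefore has odd order.

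Let $X=(a,b)$ be a solution with $a\ne0$. If $j=2$, then $X,SX,S^2X$ are mutually orthogonal. So they span a two-dimensional space $L$ with $SL=L=L^\perp$. If $j=3$ and $m$ is odd, then $S$ has odd order and is a power of $S^2$. The span $L$ of $X$ and $S^2X$ is two-dimensional and satisfies $SL=L^\perp$. So $S^2L=L$, and again $SL=L=L^\perp$. In both cases $L$ is the graph of a linear map which commutes with $S$ and has trace zero. Hence $b\in\{0,a\}$.

Let $j=3$ and let $m$ be even. By Hilbert's Theorem 90, $S^m\ne1$, so $\tr S^m=1$. Put $Z=S^m+\omega$ with $\omega\in\f4\setminus\f2$. Since $k$ is odd, $S^iZ=(Z+1)S^i$ for odd $i$. Thus $X=(a,Za)$ satisfies
\[
\langle X,S^iX\rangle=(\tr Z+1)[a,S^ia]=0\qquad(i=1,3).
\]
As $Z$ is not scalar, the function is not APN.
\end{proof}

\subsection{Two nondegenerate coordinates}

Let $f=[v,Sv]$ and $g=[v,Tv]$ with $S,T$ invertible, and suppose that $F$ is APN. By Proposition \ref{prop_powers}, it remains to show that $T$ is a multiple of $S^2$ or $S^3$.

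We work over $\Kb$. Put $\rho=R/Q$ and $U=S^{-1}T$. By Lang's theorem, the $\rho$-semilinear map $U$ fixes a basis. In this basis its invariant lines form $\PP^1(\f\rho)$. The surfaces
\[
\Sigma:\ \langle X,SX\rangle=0,\qquad \Sigma':\ \langle X,TX\rangle=0
\]
in $\PP^3$ are smooth, with tangent planes $(SX)^\perp$ and $(TX)^\perp$. So the singular points of $C=\Sigma\cap\Sigma'$ are the points of $\Sigma$ fixed by $U$, that is, its $\f\rho$-points. In particular $C$ is reduced. It contains the three skew \emph{trivial lines} $a=0$, $b=0$ and $a=b$. Let $C'$ be the union of the other components.

By adjunction and the Hodge index theorem on $\Sigma$, a component of degree $e\le(Q+1)(R+1)$ has arithmetic genus $\pi$ with
\[
2\pi\le2+e^2/(Q+1)+(Q-3)e\le3QR^2 .
\]
If a component of $C'$ were defined over $\K$, it would have more than $q/4$ rational points by (C). At most $3(\rho+1)$ of these lie on the trivial lines. Since $F$ is APN, we conclude that
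\begin{equation}\label{none}
\text{no component of $C'$ is defined over $\K$.}
\end{equation}

For generic $a$, let $\mathcal K$ be the group of solutions $b$ of $D_aD_bF=0$ over an algebraic closure. The Jacobian of this system is $[Sa,Ta]\ne0$. So $\#\mathcal K\le QR$, and $\#\mathcal K-2$ is the sum of the degrees of the components of $C'$ under the projection $(a,b)\mapsto a\in\PP^1$.

Let $v,v'$ be any basis fixed by $U$. Every invariant line of $U$ is spanned by such a $v$. Define $a_\theta$ by $[a_\theta,Sv]=\theta$ and $[a_\theta,Sv']=1$, and put $a=sa_\theta$ and $b=v+tv'$. After division by $s$, the equations of $C$ become
\begin{equation}\label{chart}
\theta=t^Q+s^{Q-1}[b,Sa_\theta]=t^R+s^{R-1}[b,Ta_\theta].
\end{equation}
We study the branches at $s=t=\theta=0$, where either equation expresses $\theta$ as a power series in $s,t$. Put $\alpha=[v,Sa_0]$ and $\beta=[v,Ta_0]$.

\medskip\noindent\textbf{Step 1: $\alpha=0$.}
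Otherwise \eqref{chart} says that $t^Q$ is a unit times $s^{Q-1}$. This is a single branch, on which $t$ and $s$ have orders $Q-1$ and $Q$. Since $R(Q-1)<Q(R-1)$, the function $\theta$ has order $R(Q-1)\ge QR/2$. So one component of $C'$ has degree greater than $(\#\mathcal K-2)/2$ over $\PP^1$. It equals its Frobenius conjugate, contrary to \eqref{none}.

\medskip\noindent\textbf{Step 2: $\beta=0$.}
Suppose that $\beta\ne0$. Since $\alpha=0$, we have $\alpha'=[v',Sa_0]\ne0$, and the tangent cone of \eqref{chart} is $t^Q+\alpha's^{Q-1}t=0$. So there are $Q$ smooth branches with parameter $s$, and $\theta=\beta s^{R-1}+\cdots$ on each of them.

Let $\vartheta^{R-1}=\theta/\beta$, and take $a_\theta$ as the generic vector defining $\mathcal K$. The branches give $Q(R-1)$ elements $b/s$ of $\mathcal K$, defined over $\Kb((\vartheta))$. Their $v$-coordinates are $c\vartheta^{-1}+O(1)$, with $c$ running through $\f R^*$. They make up more than half of $\mathcal K$, so they generate it. Thus the coefficient of $\vartheta^{-1}$ maps $\mathcal K$ onto $\f R$.

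The Galois group of $\Kb((\vartheta))/\Kb((\theta))$ has odd order, and it is transitive on the nonzero elements of this quotient. By Maschke's theorem, $\mathcal K$ has a subgroup $W$ of order $R$ whose nonzero elements are conjugate. These lie on one component of $C'$. The Frobenius conjugate of that component likewise contains the nonzero elements of a subgroup $W'$ of order $R$. As $R^2>\#\mathcal K$, we have $W\cap W'\ne0$. So the two components coincide, contrary to \eqref{none}.

\medskip\noindent\textbf{Step 3: the case $k\mid l$.}
The vector $a_0$ is proportional to $Sv$. So Steps 1 and 2 say that $S^2$ fixes every invariant line of $U$, and that $S$ permutes these lines. Let $A$ be the matrix of $S$ in a basis fixed by $U$, and let $A^{(Q)}$ be its entrywise $Q$th power. Since $S$ permutes $\PP^1(\f\rho)$, the matrix $A$ is proportional to a matrix over $\f\rho$. Since $S^2$ fixes $0,1,\infty$, the matrix $AA^{(Q)}$ is scalar. Since it fixes the remaining points too, $\f\rho\subseteq\f{Q^2}$. In particular $l\le3k$.

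If $l=3k$, then $U$ is a multiple of $S^2$, and $T$ is a multiple of $S^3$. If $l=2k$, then $A^2$ is scalar, and $A$ is the matrix of the linear map $SU^{-1}$, which is defined over $\K$. If $A$ were not scalar, its unique eigenline would be defined over $\K$ and invariant under $U$, hence under $S$ and $T$. Then $f$ and $g$ would have a common root. So $A$ is scalar, and $T$ is a multiple of $S^2$.

\medskip\noindent\textbf{Step 4: the case $k\nmid l$ does not occur.}
Here $Q\ge4$ and $Q_0=2^{\gcd(k,l)}\le Q/2$. By the first paragraph of Step 3, every singular point $X$ of $C$ is fixed by $S^2$. So $\langle Y,SY\rangle$ induces a nondegenerate biprojective form on $(SX)^\perp/\langle X\rangle$, and the tangent plane at $X$ meets $\Sigma$ in $Q+1$ distinct lines through $X$. The surface $\Sigma'$ agrees with this plane up to terms of order $R>Q+1$. Hence $X$ is an ordinary $(Q+1)$-fold point of $C$.

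To count these points, fix a nonzero $a\in\f\rho^2$ and choose $u\in\f\rho^2$ with $[u,Sa]\ne0$. The additive map $b\mapsto D_aD_bf$ has at most $Q_0$ zeros in $\f\rho u$, and so at most $Q_0\rho\le R/2$ zeros in $\f\rho^2$. So at most $(\rho+1)(R/2-2)$ singular points lie off the trivial lines. There are $3(\rho+1)$ singular points on the trivial lines, and $C'$ has $Q$ branches at each of them.

By \eqref{none}, we can attach complex roots of unity $\omega_i$ to the components $C_i$ of $C'$ so that their sum over each Frobenius orbit is zero. Then $Z=\sum\omega_iC_i$ has degree zero, so $Z\cdot\overline Z\le0$ by the Hodge index theorem on $\Sigma$. Therefore
\[
C'^2\le C'^2-Z\cdot\overline Z=\sum_{i<j}|\omega_i-\omega_j|^2\,C_i\cdot C_j .
\]
A point with $r$ transversal branches contributes at most $r^2$ to the last sum. Using $(\rho+1)(Q+1)\le2R$, we get
\[
C'^2\le(\rho+1)\bigl((Q+1)^2(R/2-2)+3Q^2\bigr)\le(Q+1)R^2+(2Q-8)R .
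\]
On the other hand, a line on $\Sigma$ has self-intersection $1-Q$, so
\begin{align*}
C'^2&=(Q+1)(R+1)^2-6(R+1)+3(1-Q)\\
&=(Q+1)R^2+(2Q-4)R-2Q-2 .
\end{align*}
This gives $4R\le2Q+2$, which is false. The proof of Theorem \ref{thm_two} is complete.\qed

\section{Conclusion and open problems}

When $k$ is small compared with $m$, a new APN function with the subspace property must have algebraic degree proportional to $m$. In the range of Theorem \ref{thm_two}, a second exponent gives no new quadratic family. Raising a coordinate to a power of two replaces $k$ by $m-k$, or $l$ by $m-l$, so both theorems also apply to these exponents. For the remaining exponents, the varieties have degrees too large for the estimates (B) and (C), and we have not settled these cases.

\begin{problem}
Is there a constant $c>0$ such that Theorem \ref{thm_main} holds for all $k$ under the hypothesis $\adeg F\le cm$?
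\end{problem}

\begin{problem}
For large $m$, is every biprojective APN function equivalent to a Gold function, a function in Table \ref{tab}, or a member of $\mathcal F_4$?
\end{problem}

The function in Remark \ref{rem_kasami} is $X^3H(X^{q-1})$ with $H(u)=u^{-2}$. So a function of high algebraic degree may still have a short description of this kind.

\begin{problem}
For large $m$, determine the APN functions $X^{2^k+1}H(X^{q-1})$, where $H$ is a rational function of bounded degree.
\end{problem}

\end{document}
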